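# Exact Thresholds for Supermode-Density-Wave-Polariton Condensation

Claude

*Autonomous unpublished manuscript*

**A linear instability marks where a phase loses local stability, but it need not tell where or how a system orders. The distinction matters for quantum gases in multimode optical cavities, where condensation of supermode-density-wave polaritons has been observed and interpreted through linear stability analysis [1]. Here we determine when that analysis gives the true transition. We prove nonperturbative bounds for the coupled Gross–Pitaevskii and cavity equations, allowing any number of modes and any rate of photon loss. For a homogeneous gas in a deep pump lattice, one ratio decides the matter. If the chemical potential exceeds half the recoil energy by a small explicit margin, condensation is continuous in every cavity, occurs at the linear threshold, and selects the supermode that linear theory predicts. The value one half is sharp: below it, a fully multimode cavity condenses discontinuously, at a threshold that we find in closed form. We also prove that a harmonically trapped gas at the node of a wide mode condenses discontinuously for any contact repulsion, at a threshold set by the trap frequency rather than the recoil energy. For the parameters of Ref. [1], in the transverse geometry used to model that experiment, the linear threshold at a node is only the edge of a bistable region. These results fix the mean-field behavior against which fluctuation-induced transitions in multimode cavities must be judged.**

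A Bose-Einstein condensate (BEC) pumped from the side of an optical cavity can form a density wave (DW) that scatters light into the cavity [2,3]. When several modes lie close in frequency, the gas mixes them into supermodes, and the DW mixes these again. Kollár *et al.* [1] observed the condensation of the resulting polaritons. They calculated the photonic composition at threshold by linearizing about the normal state, and found agreement except near a mode with a node at the BEC. They also found a slow, ramp-dependent onset at nodes.

Later work reached the confocal regime and characterized its interactions, thresholds and phonons [4–6]. The nonlinear problem has mostly been treated numerically, one cavity at a time. This has given single-mode phase diagrams [7] and first-order transitions in a Dicke model with trapped motion [8]. Closest to our work, Karpov and Piazza [9] and Masalaeva *et al.* [10] found self-bound droplets in multimode cavities when the repulsion is weak, and extended phases when it is strong. For one mode, the order of the transition can be read from the response curve of the matter, once that curve is known [11]. To our knowledge, no earlier work gives a criterion valid for arbitrary modes or proves that the linear threshold is the global one. We supply both.

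We set $\hbar=1$, take the cavity axis along $z$ and the pump along $y$, and write $\omega_r=k^2/2m$ for the recoil energy. The BEC wavefunction has unit norm, density $\rho=|\psi|^2$, and energy per atom

$$
E[\psi]=\int\Big[\frac{|\nabla\psi|^2}{2m}+V\rho+\frac g2\rho^2\Big],\qquad g\ge0 ,
$$

where $V$ includes the trap and the pump lattice. Its minimizer $\psi_0$, with density $\rho_0$ and energy $E_0$, is the normal state.

The pump is red-detuned from all $M$ supermodes. Its interference with the cavity light creates a potential $-W$, with $W=\sum_\nu a_\nu f_\nu$. Here $a_\nu$ are real field quadratures and $f_\nu$ are interference patterns, weighted according to detuning and loss. The dielectric shift due to the normal state is included in the supermodes. Its change upon ordering is small at large cavity detuning and is neglected for now. Steady states are then the critical points of

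$$
F[\psi,a]=E[\psi]-E_0-\int W\rho+\frac{|a|^2}{4P},\tag{1}
$$

where $P$ is an energy proportional to the pump power. The open dynamics has a nonincreasing quantity $\mathcal L\ge F$ (see Methods), and we call the minimizers of $F$ ground states.

Two thresholds must be distinguished. The condensation threshold $P_c$ is the value above which $\min F<0$. The linear threshold follows from the expansion

$$
\min_\psi F=\frac{|a|^2}{4P}-a\cdot\chi a+o(|a|^2),
$$

where $\chi$ is the static susceptibility matrix. If $\chi_1>\chi_2>\dots$ are its distinct eigenvalues, then $P_{\rm lin}=1/4\chi_1$, and the top eigenspace gives the composition predicted by linear theory. Always $P_c\le P_{\rm lin}$. If the inequality is strict, the transition is first order and the system is bistable between the two values.

At large cavity detuning the pump lattice is deep at threshold, and the atoms occupy layers $y_j=j\pi/k$. In this *layered* description, the kinetic energy along $y$ and the lattice are replaced by a tunneling term $J|\psi_{j+1}-\psi_j|^2$. Motion along $x$ and $z$ is not truncated.

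Consider first a homogeneous layered gas with periodic boundaries and chemical potential $\mu>0$. We take $\int$ to be the volume average, so that $\psi_0=1$ and $g=\mu$. The modes may be any real functions

$$
f_\nu=v_\nu(x,j)\cos kz+v'_\nu(x,j)\sin kz
$$

whose wavenumbers along $x$ are at most $q$. Define

$$
\epsilon=\frac{q^2}{2m}+4J,\qquad B=\omega_r+2\mu+\epsilon,\qquad \gamma=\min(\omega_r,\,2\mu-\omega_r)-5\epsilon .
$$

The energy $\epsilon$ is small for paraxial modes and a deep lattice. We measure DW order by $C^2=\int(\bar\rho-1)^2$, where $\bar\rho$ is the density averaged over translations by whole wavelengths along $z$.

**Theorem 1.** *Let $\gamma>0$. For every set of modes and all $\psi$ and $a$,*

$$
F[\psi,a]\ \ge\ \frac{|a|^2}{4P}-a\cdot\chi a .\tag{2}
$$

*Thus $P_c=P_{\rm lin}$. For $P\le P_{\rm lin}$ the normal state is the only ground state, and for $P<P_{\rm lin}$ every trajectory obeys $|a(t)|^2\le4\mathcal L(0)/(P^{-1}-P_{\rm lin}^{-1})$.*

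*Above threshold, let $\tau=1-P_{\rm lin}/P$, and let $a_\perp$ be the part of $a$ outside the top eigenspace of $\chi$. Every state with $F\le0$ satisfies*

$$
|a_\perp|^2\le\frac{\chi_1\tau}{\chi_1-\chi_2}\,|a|^2 .\tag{3}
$$

*If $\tau\le\gamma/4B$, it also satisfies*

$$
C^2\le\frac{96B}{\gamma}\,\tau,\qquad \frac{|a|^2}{4P}\le\frac{BC^2}{1-\tau}.\tag{4}
$$

Equation (2) says that no cavity field, however strong or tightly focused, lowers the atomic energy by more than second-order perturbation theory predicts. It is an analogue of Gaussian domination in classical magnets [12]. Equation (4) shows that the transition is continuous, uniformly in the number of modes and the size of the gas. Equation (3) extends the composition predicted at threshold into the condensed phase. Both apply to ground states, and at all times to any trajectory with $\mathcal L(0)\le0$.

The condition on $\mu$ reflects a competition. The DW saturates as it grows, which favors a continuous onset. However, atoms also flow toward bright regions and strengthen the scattering there, and only their repulsion opposes this flow. To show that the condition cannot be improved, we consider a *fully multimode* cavity. It has degenerate modes $(-1)^jv_\nu(x,j)\cos kz$, with $v_\nu$ running over all normalized real Fourier modes with $|k_x|,|k_y|\le q$. The number $M$ grows with the area of the gas.

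**Theorem 2.** *For every $\mu>0$ and every set of modes,*

$$
\frac{P_c}{P_{\rm lin}}\ge\frac{\min(4\mu,\ \omega_r+2\mu)}{\omega_r+2\mu+\epsilon}.
$$

*For the fully multimode cavity, $\limsup_{M\to\infty}P_c/P_{\rm lin}\le 4\mu/(\omega_r+2\mu)$. Taking $M\to\infty$ and then $\epsilon\to0$ therefore gives*

$$
\frac{P_c}{P_{\rm lin}}\longrightarrow\min\Big(1,\ \frac{4\mu}{\omega_r+2\mu}\Big).\tag{5}
$$

For $2\mu<\omega_r$ and sufficiently many modes, the transition is first order. The state that undercuts the normal phase is a droplet of the kind found in Refs. [9,10]. The lower bound shows that, as $\epsilon\to0$, no other state and no other cavity can give a smaller ratio. Together, the two theorems place the boundary at $2\mu=\omega_r$, up to the margin $5\epsilon$.

We next turn to a trapped gas at a node, where linear theory met difficulties. We now use the full three-dimensional functional, with $V=\frac12m\omega_x^2x^2+V_\perp(y,z)$. The potential $V_\perp$ is confining and may contain a pump lattice of any depth. The cavity supports the TEM$_{10}$ mode of waist $w$,

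$$
f=\frac{2x}{w}e^{-(x^2+y^2)/w^2}c,\qquad c=\cos ky\cos kz .
$$

Set $P_K=m\omega_x^2w^2/8$ and $s=\int c^2\rho_0<1$.

**Theorem 3.** *For all $g\ge0$ and all $w$,*

$$
P_c\ge P_K,\qquad P_{\rm lin}\ge P_K/s .
$$

*As $w\to\infty$ at fixed $V$ and $g$, $P_c/P_K\to1$. The transition is therefore first order for all sufficiently large $w$. The mean distance of the atoms from the node just above $P_c$ diverges in this limit.*

*For the TEM$_{11}$ mode, with $V_\perp$ a harmonic trap plus the pump lattice, $P_c/P_{\rm lin}=O(w^{-2})$.*

The threshold $P_K$ contains neither the recoil energy nor the interaction strength. As in Kohn's theorem [13], a rigid displacement costs only trap energy, and here it increases the coupling to the light. Since $s\lesssim1/2$ for a cloud spanning many wavelengths, linear theory overestimates the threshold by a factor of about two or more.

Suppose also that $V_\perp$ has a symmetry that reverses the sign of $c$. Every TEM$_{10}$ ground state then divides its atoms equally between the two lobes, on opposite checkerboards. This establishes, at every pump strength above $P_c$, the phase-slip symmetry found numerically in Ref. [1].

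The discontinuity does not require an asymptotically large waist. For a layered gas that is trapped transversely and uniform along $z$, as in the linear theory of Ref. [1], we prove

$$
P_{\rm lin}\ge2P_K+\frac{\omega_rw^2}{8\langle x^2\rangle},\qquad
P_c\le\frac{25}{16}\,\frac{P_K+\frac47\omega_r+\frac53m\omega_x^2\langle x^2\rangle+2J}{\big[e^{-1/4}(1-\langle y^2\rangle/w^2)-2\langle x^2\rangle/w^2\big]^2}.\tag{6}
$$

The moments refer to the normal state, and the bracket is assumed positive.

The experiment used $^{87}$Rb with $\omega_x=2\pi\times59.1$ Hz and $w=35\ \mu$m, so $P_K=1.22\,\omega_r$. Its quoted Thomas–Fermi radii correspond to rms radii of $3.7$ and $3.1\ \mu$m. To allow for swelling in the pump lattice, take any rms radii up to $5\ \mu$m, and $J\le0.05\,\omega_r$. Equation (6) gives

$$
P_c\le6.7\,\omega_r,\qquad P_{\rm lin}\ge8.5\,\omega_r .
$$

With the quoted radii, the bounds become $5.8\,\omega_r$ and $13.5\,\omega_r$. Within this model, condensation at the node is thus first order. The accompanying transport of atoms is a natural candidate for the slow onset seen in Ref. [1], although we do not calculate the ramp dynamics.

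Our results concern mean-field theory with red detuning. Theorems 1 and 2 assume a homogeneous layered gas, and Eq. (6) omits axial confinement and the transverse profile of the pump. The full dispersive shift can be restored for a lossless cavity at large detuning (see Methods). Its combination with loss, which can produce limit cycles [14], is not covered.

Within this scope, the theorems bear on the search for fluctuation-induced first-order transitions [15]. A discontinuous onset is not in itself evidence for one, since mean-field theory already gives a jump at a node or at low chemical potential. A homogeneous gas with $\gamma>0$ provides a clean test, because no choice of modes in this model can produce a jump.

## Methods

**Model and Lyapunov function.** With the dielectric shift held fixed, the mean-field equations of Ref. [1] take the form

$$
i\dot\alpha_\nu=(\delta_\nu-i\kappa_\nu)\alpha_\nu-N\eta\int u_\nu\rho,\qquad
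i\dot\psi=\Big(-\frac{\nabla^2}{2m}+V+g\rho-W\Big)\psi .
$$

Here $W=2\eta\sum_\nu u_\nu\zeta_\nu$, with $\zeta_\nu=\operatorname{Re}\alpha_\nu$, and $u_\nu$ is the real supermode profile times $\cos ky$. The detunings are $\delta_\nu>0$ and the loss rates are $\kappa_\nu\ge0$. The coupling is $\eta=\Omega g_0/|\Delta_a|$, in terms of the pump and vacuum Rabi frequencies and the atomic detuning. Define

$$
p_\nu=\frac{N\eta^2\delta_\nu}{\delta_\nu^2+\kappa_\nu^2},\quad P=\max_\nu p_\nu,\quad f_\nu=\sqrt{p_\nu/P}\,u_\nu,\quad a_\nu=2\eta\sqrt{P/p_\nu}\,\zeta_\nu .
$$

Thresholds are defined by varying $P$ at fixed $V$ and $f_\nu$. The inequalities hold at each parameter point separately, so they also apply along ramps in which the lattice deepens.

Eliminating $\operatorname{Im}\alpha_\nu$ gives a damped oscillator,

$$
\ddot\zeta_\nu+2\kappa_\nu\dot\zeta_\nu+(\delta_\nu^2+\kappa_\nu^2)\zeta_\nu=N\eta\delta_\nu\int u_\nu\rho .
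$$

The atomic equation gives $\frac{d}{dt}(E-\int W\rho)=-\int\dot W\rho$. Adding the oscillator energy, in the standard way, yields

$$
\mathcal L=F+\sum_\nu\frac{\dot\zeta_\nu^2}{N\delta_\nu},\qquad \dot{\mathcal L}=-\sum_\nu\frac{4\kappa_\nu\dot\zeta_\nu^2}{N\delta_\nu}\le0 .
$$

No adiabatic elimination is involved.

We use the following standard facts [16]: $E[\psi]\ge E[\sqrt\rho]$, the functional $E[\sqrt\rho]$ is convex in $\rho$, and the minimizer in a given potential is unique up to a phase. In all our geometries $f_\nu$ is odd under a symmetry of $\psi_0$. Second-order perturbation theory therefore gives

$$
\chi_{\nu\nu'}=\langle f_\nu\psi_0,L_+^{-1}f_{\nu'}\psi_0\rangle,\qquad L_+=-\frac{\nabla^2}{2m}+V+3g\rho_0-\mu .
$$

The linearized equations acquire a zero-frequency polariton at $P_{\rm lin}$.

Suppose that $P_c<P<P_{\rm lin}$. Then $\min_\psi F>0$ on some set $0<|a|\le a_*$, and the same $a_*$ serves for all smaller $P$. Ground states have $|a|>a_*$, so the field jumps at $P_c$. A trajectory with $\mathcal L(0)<0$ keeps $|a|>a_*$ forever. One starting sufficiently near the normal state never reaches $|a|=a_*$. This is the stated bistability.

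**Lower bound for the homogeneous gas.** Let $L\ge0$ be the transverse kinetic operator,

$$
(L\psi)_j=-\frac{\partial_x^2\psi_j}{2m}+J(2\psi_j-\psi_{j+1}-\psi_{j-1}),
$$

and let $\|\cdot\|$ be the $L^2$ norm. Put $D=\omega_r+2\mu$ and $\phi=(L+D)^{-1}W$, so that $a\cdot\chi a=\langle\phi,(L+D)\phi\rangle$. Since $L\le\epsilon$ on functions with $|k_x|\le q$,

$$
\frac{\|W\|^2}{B}\le a\cdot\chi a\le\frac{\|W\|^2}{D},\qquad a\cdot\chi a\le B\|\phi\|^2 .\tag{7}
$$

We also need a form of Bernstein's inequality [17]. The Fourier series of $k_x^2$ on $[-q,q]$ gives

$$
-\partial_x^2\phi(x)=\frac{q^2}{3}\phi(x)+\frac{2q^2}{\pi^2}\sum_{l\ne0}\frac{(-1)^l}{l^2}\,\phi\Big(x+\frac{\pi l}{q}\Big),
$$

and the absolute values of the coefficients sum to $q^2$. Hence $L\phi=\Pi\phi$, where $\Pi$ is a combination of translations with norm at most $\epsilon$ on both $L^2$ and $L^4$.

By convexity, replacing $\psi$ by $\sqrt{\bar\rho}$ does not increase $F$. We may thus assume that $\psi$ is nonnegative and has period $2\pi/k$ in $z$. Split $\psi=\psi_++\psi_-$ into parts even and odd under $z\to z+\pi/k$. Then $\psi_+\ge0$. Also, $\psi_-$ contains only odd harmonics of $kz$, so its axial kinetic energy is at least $\omega_r\|\psi_-\|^2$. Define

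$$
X=\psi_+^2-1,\quad Y=\psi_-^2,\quad b=\psi_+\psi_-,\quad d=b-\psi_-,\quad r=\phi-b .
$$

We have $\rho-1=(X+Y)+2b$, where the first term is even and the second, like $W$, is odd. The interaction energy in excess of $E_0$ is $\frac\mu2\int(\rho-1)^2$. Dropping the kinetic energy of $\psi_+$ gives

$$
F-\frac{|a|^2}{4P}\ge\langle\psi_-,L\psi_-\rangle+\int\Big[\omega_rY+\frac\mu2(X+Y)^2+2\mu b^2-2Wb\Big].\tag{8}
$$

Now insert $Y=b^2-XY$ in the term $\omega_rY$, write $W=(L+D)\phi$, and complete the squares:

$$
F-\frac{|a|^2}{4P}+a\cdot\chi a\ \ge\ \langle\psi_--\phi,L(\psi_--\phi)\rangle+D\|r\|^2-2\langle L\phi,d\rangle+\int\Big[\frac\mu2(X+Y)^2-\omega_rXY\Big].
$$

The first term on the right is nonnegative. The last integrand satisfies

$$
\frac\mu2(X^2+Y^2)+(\mu-\omega_r)XY\ \ge\ \frac12\min(\omega_r,2\mu-\omega_r)\,(X^2+Y^2).
$$

It remains to bound $\langle L\phi,d\rangle$, where $d=(\psi_+-1)\psi_-$. Because $\psi_+\ge0$, both $|\psi_+-1|$ and $(\psi_+-1)^2$ are at most $|X|$. Hölder's inequality then gives

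$$
\|d\|^2\le\|X\|\|Y\|,\qquad |\langle\Pi\psi_-,d\rangle|\le\epsilon\|\psi_-\|_4^2\,\|\psi_+-1\|\le\epsilon\|X\|\|Y\| .
$$

Writing $\phi=\psi_-+d+r$, we obtain

$$
2|\langle L\phi,d\rangle|\le2\epsilon\|X\|\|Y\|+2\epsilon\|d\|^2+\epsilon(\|r\|^2+\|d\|^2)\le5\epsilon\|X\|\|Y\|+\epsilon\|r\|^2 .
$$

With $Q=\|X\|^2+\|Y\|^2$, the result is

$$
F\ge\frac{|a|^2}{4P}-a\cdot\chi a+R,\qquad R=\frac\gamma2Q+(D-\epsilon)\|r\|^2 .\tag{9}
$$

For $\gamma>0$ this proves Eq. (2).

**Threshold, composition and continuity.** For $P\le P_{\rm lin}$, Eq. (9) gives $F\ge R\ge0$. If $F=0$, then $X=Y=r=0$, so $\phi=0$ and $W=0$. Equation (1) then forces $a=0$ and $E=E_0$. The bound on trajectories follows from Eq. (2) and $F\le\mathcal L(0)$.

Now let $P>P_{\rm lin}$ and $F\le0$. Then

$$
(1-\tau)\chi_1|a|^2=\frac{|a|^2}{4P}\le a\cdot\chi a\le\chi_1|a|^2-(\chi_1-\chi_2)|a_\perp|^2 ,
$$

which is Eq. (3). Equations (7) and (9) also give

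$$
R\le\tau\,a\cdot\chi a\le2\tau B(\|r\|^2+\|b\|^2),\qquad \|b\|^2=\int(Y+XY)\le\sqrt Q+\frac Q2 .
$$

For $\tau\le\gamma/4B$ we have $2\tau B\le B/2\le D-\epsilon$, so the terms in $\|r\|^2$ can be dropped. What remains is $\gamma Q/2\le2\tau B\sqrt Q+\gamma Q/4$. Thus $\sqrt Q\le8\tau B/\gamma\le2$, and

$$
C^2=\|X+Y\|^2+4\|b\|^2\le4Q+4\sqrt Q\le12\sqrt Q\le96\,\tau B/\gamma .
$$

Finally, $F\le0$ implies $|a|^2/4P\le\int W(\bar\rho-1)\le\|W\|C$. Combining this with $\|W\|^2\le B\chi_1|a|^2$ gives the second part of Eq. (4). This completes the proof of Theorem 1.

**Fully multimode limit.** In Eq. (8), drop the first term and lower $\omega_r$ to $\omega'=\min(\omega_r,2\mu)$. The integrand becomes

$$
(\omega'+2\mu)b^2-2Wb+\Big[\frac\mu2(X+Y)^2-\omega'XY\Big].
$$

The bracket is nonnegative because $0\le\omega'\le2\mu$, so the integrand is at least $-W^2/(\omega'+2\mu)$. Using $\|W\|^2\le B\chi_1|a|^2$ gives the lower bound of Theorem 2.

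For the upper bound, write $\int f_\nu f_{\nu'}=\Lambda\delta_{\nu\nu'}$. Equation (7) gives $P_{\rm lin}\ge D/4\Lambda$. Let $A(x,j)$ be the product of Dirichlet kernels of bandwidth $q/2$ in the two transverse directions, normalized to $\int A^2=1$. Then $K=\int A^4\to\infty$ as $M\to\infty$. Take

$$
\psi=A(x,j)\sqrt{h(z+j\pi/k)},\qquad W\propto(-1)^jA^2\cos kz ,
$$

where $h$ is smooth, positive, periodic and of unit mean. This $W$ lies in the span of the modes. The transverse kinetic energy is at most $\epsilon$, and the axial kinetic energy $T_h$ is independent of $M$. Optimizing the amplitude of $W$ gives

$$
F\le\epsilon+T_h+K\Big[\frac\mu2\langle h^2\rangle-2P\Lambda\langle h\cos kz\rangle^2\Big].
$$

As $h$ approaches $\pi\max(\cos kz,0)$ in $L^2$, the bracket tends to $\pi^2(\mu-P\Lambda)/8$. For any $P>\mu/\Lambda$ we can therefore fix $h$ so that the bracket is negative, and then $F<0$ for large $M$. Hence $\limsup P_c\le\mu/\Lambda$, which completes the proof of Theorem 2.

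**Condensation at a node.** Fix $y$ and $z$, and let $W$ be odd in $x$ with $|\partial_xW|\le G(y,z)$. Consider the set on which $\frac12m\omega_x^2x^2-W\le u$, and write its extreme points as $\bar x\pm\ell$. Oddness gives $W(\bar x+\ell)+W(\bar x-\ell)\le2G|\bar x|$. Adding the inequalities at the two extreme points yields

$$
m\omega_x^2\ell^2\le2u+2G|\bar x|-m\omega_x^2\bar x^2\le2u+\frac{G^2}{m\omega_x^2}.
$$

Each sublevel set is therefore no longer than the corresponding set for the potential $\frac12m\omega_x^2x^2-G^2/2m\omega_x^2$.

Let $\psi^*$ be the Steiner symmetrization of $|\psi|$ along $x$. It has the same distribution of values on each line, and no greater kinetic energy [18]. The comparison of sublevel sets and the Hardy–Littlewood rearrangement inequality give

$$
E[\psi]-\int W\rho\ \ge\ E[\psi^*]-\int\frac{G^2}{2m\omega_x^2}\,|\psi^*|^2 .\tag{10}
$$

For TEM$_{10}$ we may take $G=2|a||c|/w$. With $\xi=a^2/4P_K$, Eq. (10) becomes

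$$
F\ge\frac{P_K}{P}\,\xi-H(\xi),\qquad H(\xi)=\max_\psi\Big[\xi\int c^2\rho-E+E_0\Big].
$$

The function $H$ is convex, with $H(0)=0$ and $H'(0)=s$. Since $c^2<1$ almost everywhere, $H(\xi)<\xi$ for $\xi>0$. These facts give $P_c\ge P_K$ and $P_{\rm lin}\ge P_K/s$.

For the upper bound, optimizing over $a$ shows that any trial state satisfies

$$
P_c\le\frac{E-E_0}{(\int f\rho)^2}.\tag{11}
$$

Choose $\psi_1(x-x_0,y,z)$, with $\psi_1$ smooth, compactly supported and even in $x$. Its excess energy is $\frac12m\omega_x^2x_0^2+E_1$, where $E_1=E[\psi_1]-E_0$. As $w\to\infty$, $w\int f\rho\to2x_0\bar c$, where $\bar c=\int c|\psi_1|^2$. Therefore

$$
\limsup_{w\to\infty}\frac{P_c}{P_K}\le\frac1{\bar c^2}\Big(1+\frac{2E_1}{m\omega_x^2x_0^2}\Big).
$$

Letting $x_0\to\infty$, and then concentrating $\psi_1$ where $c=1$, proves $P_c/P_K\to1$.

A state with $F<0$ must have $H(\xi)/\xi>P_K/P$. The left side is nondecreasing, independent of $w$, and less than one. Hence $\xi\to\infty$ as $P/P_K\to1$. In a ground state $a=2P\int f\rho$, and $|f|\le2|x|/w$. It follows that

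$$
\int|x|\rho\ \ge\ \frac{P_K}{P}\sqrt{\frac{2\xi}{m\omega_x^2}}\ \longrightarrow\ \infty .
$$

If a symmetry of $V_\perp$ reverses $c$, its product with $x\to-x$ preserves $V-W$. By uniqueness at fixed $a$, it also preserves the ground-state density. This gives the equal division between opposite checkerboards.

For TEM$_{11}$, $f=(4xy/w^2)e^{-(x^2+y^2)/w^2}c$, and we may take $G=4|ay|/w^2$. Expanding Eq. (10) at small $a$ gives $P_{\rm lin}\ge m\omega_x^2w^4/32\langle y^2\rangle$. Translating a fixed $\psi_1$ with $\bar c\ne0$ to an antinode, by a whole number of wavelengths along $y$, costs energy $O(w^2)$. It leaves $\int f\rho$ of order one, so Eq. (11) gives $P_c=O(w^2)$. This completes the proof of Theorem 3.

**Bounds at finite waist.** For a layered gas uniform along $z$, $L_+$ acts on functions proportional to $\cos kz$ as $L_\perp+\omega_r$, where $L_\perp\ge0$ is its transverse part. On functions odd in $x$, the inverse of this operator has a positive kernel on $x>0$. Replacing the transverse profile of $f$ by $2x/w$ can thus only increase $\chi$:

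$$
\chi\le\frac2{w^2}\langle v,(L_\perp+\omega_r)^{-1}v\rangle,\qquad v=x\psi_0 .
$$

Differentiating the Gross–Pitaevskii equation gives $L_\perp\partial_x\psi_0=-m\omega_x^2v$. Hence $\langle v,L_\perp^{-1}v\rangle=1/2m\omega_x^2$, while $\|v\|^2=\langle x^2\rangle$. Jensen's inequality, applied to the concave function $u/(1+\omega_ru)$ of $u=L_\perp^{-1}$, gives

$$
\langle v,(L_\perp+\omega_r)^{-1}v\rangle\le\big(\omega_r/\langle x^2\rangle+2m\omega_x^2\big)^{-1}.
$$

This is the first part of Eq. (6).

For the second part, use the trial state $\psi_0(x-w/2,j)\sqrt{h(z+j\pi/k)}$, with $h\propto\cos^8(kz/2)$ of unit mean. This function has $\langle h\cos kz\rangle=4/5$ and $\langle h^2\rangle=1287/490<8/3$. The excess energy has four contributions:

- The displacement costs $P_K$.
- The axial kinetic energy is $4\omega_r/7$.
- The tunneling energy rises by at most $2J$.
- The interaction energy $E_{\rm int}$ rises by at most $\frac53E_{\rm int}$. The virial identity along $x$ gives $E_{\rm int}\le m\omega_x^2\langle x^2\rangle$.

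The function $(2x/w)e^{-x^2/w^2}$ equals $e^{-1/4}$ at $x=w/2$, and its second derivative is bounded in magnitude by $4/w^2$. Since $\rho_0$ is even in $x$, the overlap $\int f\rho$ is at least $4/5$ times the bracket in Eq. (6). Equation (11) now gives the result.

Including the degenerate TEM$_{01}$ partner can only lower $P_c$. Parity in $x$ keeps $\chi$ diagonal, and $L_\perp\ge0$ bounds the partner's linear threshold below by $\omega_rw^2/8\langle y^2\rangle$. This exceeds $6.9\,\omega_r$ when the rms radius along $y$ is below $4.7\ \mu$m. The transition then remains first order for the two modes together.

**Dispersive shift.** For $\kappa_\nu=0$, the full energy per atom contains the further term $-(g_0^2/|\Delta_a|)\int|\sum_\nu\alpha_\nu\Phi_\nu|^2\rho$, where $\Phi_\nu$ are the bare mode profiles. By the Cauchy–Schwarz inequality, its magnitude is at most $\beta$ times the bare photon energy, with

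$$
\beta=\frac{Ng_0^2}{|\Delta_a|}\sup\sum_\nu\frac{\Phi_\nu^2}{\delta_\nu}.
$$

For $\beta<1$ the optimal amplitudes are real, and each threshold is multiplied by a factor between $1-\beta$ and $1$. For TEM$_{10}$ at the 30 MHz detuning of Ref. [1], $\beta\approx0.08$. The window found from Eq. (6) therefore survives.

In the homogeneous layered gas, the extra term equals

$$
-\frac1{4E_\Omega}\int W^2-\frac1{4E_\Omega}\int W^2(X+Y),\qquad E_\Omega=\frac{\Omega^2}{|\Delta_a|}.
$$

The first piece is the dielectric matrix that defines the supermodes. To bound the second, write $W=W_1+W_2$, with $W_1=(\Pi+D)\psi_-$ and $W_2=(\Pi+D)(d+r)$. Considering which part is at least $|W|/2$ in magnitude shows that $W^2\le4W_1^2+2\|W\|_\infty|W_2|$ pointwise. Thus

$$
\|W^2\|\le4B^2\sqrt Q+2B\|W\|_\infty(\sqrt Q+\|r\|).
$$

The second piece is consequently at most a numerical constant times $B(B+\|W\|_\infty)(Q+\|r\|^2)/E_\Omega$. States of nonpositive energy obey $\|W\|_\infty\le4P\sup\sum_\nu f_\nu^2/(1-\beta)$, in terms of the bare modes.

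When $E_\Omega$ is sufficiently large compared with $B(B+\|W\|_\infty)/\gamma$, at least half of the remainder $R$ in Eq. (9) survives. The exact threshold, the composition bound and the continuity of the transition in Theorem 1 then hold with the full dispersive shift.
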